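\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Vir}{\operatorname{Vir}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\hh}{\mathsf h}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\fq}{\mathfrak q}
\newcommand{\om}{\omega}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}

\begin{document}
\title[Composition factors of tensor products]{Composition factors of tensor product weight modules over the Virasoro algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Guo and Zhao determined when the tensor product of a simple highest weight module and an intermediate series module over the Virasoro algebra is simple. A non-simple tensor product has highest weight subquotients, and they asked when these are simple and when they are Verma modules. We identify each of them as an explicit quotient of a Verma module, for all values of the parameters. This gives all composition factors. Their multiplicities are at most four, and four is attained. For minimal models we obtain the description conjectured by Radobolja. The method is to deform the tensor product and reduce the problem to polynomial interpolation on a finite set.
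\end{abstract}
\maketitle

\section{Introduction}

Throughout, $\N$ is the set of positive integers, $[r]=\{1-r,3-r,\dots,r-1\}$ for $r\in\N$, and $[0]=\emptyset$. For complex numbers, $w<w'$ means $w'-w\in\N$.

The Virasoro algebra $\Vir$ is spanned by $L_n$, $n\in\Z$, and a central element $C$, with
$$[L_m,L_n]=(m-n)L_{m+n}+\delta_{m,-n}\frac{m^3-m}{12}C.$$
Its first simple weight modules with infinite-dimensional weight spaces were found by Zhang \cite{Z}, among tensor products of highest weight modules and intermediate series modules. Chen, Guo and Zhao \cite[Theorem 1]{CGZ} gave a simplicity criterion for all such products of simple modules, and described the unique simple submodule when the highest weight factor is not a Verma module. Radobolja \cite{R} studied the same problem independently and related it to fusion rules.

Much less is known about the quotient by the simple submodule. It is filtered by highest weight modules, and \cite{CGZ} ends with the question of when these are simple or Verma modules. Both papers show that a Verma module occurs for highest weight $0$ outside the minimal series. Radobolja also treated the minimal models of central charge $-22/5$ and $1/2$, and conjectured that all minimal models behave in the same way. We know of no later general result. In this paper we determine all of these highest weight modules.

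To state the results we need some notation. Fix a central charge $c$ and write
$$c=1+\frac{6(\om_1+\om_2)^2}{\om_1\om_2},\qquad \hh(x)=\frac{(\om_1+\om_2)^2-x^2}{4\om_1\om_2},\qquad h_{m,n}=\hh(m\om_1+n\om_2).$$
If $\om_1/\om_2$ is rational we take $(\om_1,\om_2)=(p,-q)$ or $(p,q)$ with $p,q\in\N$ coprime. Then $c\le1$ or $c\ge25$ respectively.

Let $M(w)$ be the Verma module generated by a vector of $L_0$-weight $w$ killed by all $L_n$ with $n>0$, and let $V(w)$ be its simple quotient. We write $w\preceq w'$ if $M(w')\subseteq M(w)$. The connected components of this order are called \textbf{blocks}. The intermediate series module $V_{\alpha,\beta}$ has a basis $v_n$, $n\in\Z$, with
$$L_mv_n=-(\alpha+n+m\beta)v_{m+n},\qquad Cv_n=0.$$
(The generators in \cite{CGZ} are $d_n=-L_n$, so weights there have the opposite sign.)

Put $T=V(h)\otimes V_{\alpha,\beta}$ and let $u$ be the highest weight vector of $V(h)$. For $w\in h-\alpha+\Z$, the vector $u_w=u\otimes v_{h-\alpha-w}$ has weight $w$. Let $T_{\le w}$ and $T_{<w}$ be the submodules generated by the $u_z$ with $z\le w$ and $z<w$. The \textbf{layers}
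$$T(w)=T_{\le w}/T_{<w}$$
are the modules $W^{(n-1)}/W^{(n)}$ of \cite{CGZ}. Each is a quotient of $M(w)$. If $M(h)$ is simple then $T(w)=M(w)$ for all $w$, so \textbf{we assume that $M(h)$ is reducible}.

Its maximal submodule is generated by singular vectors of degrees $rs$ and $r's'$, where $h=h_{r,s}=h_{r',s'}$. We take $(r',s')=(r,s)$ if one vector suffices. Choose $\xi$ with $\hh(\xi)=1-\beta$, fix a block $\cB\subseteq h-\alpha+\Z$, and put
$$\Gamma=\{x\in\xi+\om_1[r]+\om_2[s]\mid \hh(x)\in\cB\}.$$
Define $\Gamma'$ in the same way from $(r',s')$, and let $\Phi=\hh(\Gamma)\cap\hh(\Gamma')$. For $w\in\cB$ we have $T(w)\neq0$ if and only if $w\in\Phi$; see Section 2.

For $z=\hh(x)$ with $x=\xi+a\om_1+b\om_2\in\Gamma$, let $\nu(z)\in\{1,2\}$ be the number of points of $\Gamma$ of weight $z$, and put
\begin{multline}\label{degree}
d(z)=d(x)=\#\{(m,n)\in\Z^2\mid mn>0,\ x=m\om_1+n\om_2,\\ \text{and }a-2m\in[r]\text{ or }b-2n\in[s]\}.
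\end{multline}

\begin{thm}\label{main}
Let $c,\alpha,\beta$ be arbitrary and let $w\in\Phi$.
\begin{enumerate}[(a)]
\item Suppose that one of $\Gamma,\Gamma'$ contains the other, and name the two pairs so that $\Gamma\subseteq\Gamma'$. Then $d(z)$ does not depend on the choice of $x$. For $w'\succeq w$, the submodule $M(w')$ maps to zero in $T(w)$ if and only if
\begin{equation}\label{rule}
\#\{z\mid d(z)+\nu(z)=d(w)\}>\#\{z\mid d(z)=d(w)\},
\end{equation}
where $z$ runs over the elements of $\Phi$ with $w<z\preceq w'$. The layer $T(w)$ is the quotient of $M(w)$ by the sum of these $M(w')$.
\item Suppose that neither of $\Gamma,\Gamma'$ contains the other. If $c\le1$ and $w$ is the largest element of $\Phi\setminus\hh(\Gamma\cap\Gamma')$, then $T(w)=V(w)$. Otherwise
$$T(w)=M(w)\Big/\sum_{z\in\Phi,\ z\succ w}M(z).$$
\end{enumerate}
\end{thm}

This answers the question of \cite{CGZ}. For instance, in case (a) the layer $T(w)$ is simple if and only if \eqref{rule} holds for every $w'$ covering $w$. It is a Verma module if and only if \eqref{rule} fails when $z$ runs over all elements of $\Phi$ larger than $w$. The simple subquotient $V'_{0,0}$ of $V_{0,0}$ is treated in Remark \ref{prime}.

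\begin{thm}\label{cons}
Let $V_{\alpha,\beta}$ be simple and let $W$ be the unique simple submodule of $T$.
\begin{enumerate}[(a)]
\item Every simple module has multiplicity at most $4$ in $T/W$, and at most four layers in any block are Verma modules. Both bounds are attained.
\item If $V(h)$ is a minimal model, that is, $\om_2=-q$ and $h=h_{r,s}$ with $0<r<q$ and $0<s<p$, then $T/W$ is a direct sum of pairwise non-isomorphic minimal models. The module $V(w)$, $w\in h-\alpha+\Z$, occurs exactly when $V(1-\beta)$ is a minimal model and $V(w)$ occurs in the fusion product of $V(1-\beta)$ and $V(h)$.
\end{enumerate}
\end{thm}

Two ideas in the proof come from elsewhere. The residue formula in Lemma \ref{glue} is the one behind Al.~Zamolodchikov's recursion for conformal blocks \cite{Za}; see \cite{Ri} for its use in logarithmic theories. Describing a module with a Verma flag by congruences in codimension one is the method of moment graphs, as developed for Kac--Moody algebras by Fiebig \cite{Fi}.

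In Section 2 we recall the facts on singular vectors that we use, and describe $\Gamma$ and $\Gamma'$. In Section 3 we deform $T$ and express its multiplicities through polynomial functions on $\Gamma$. Section 4 solves the resulting interpolation problem. The theorems are proved in Section 5, and Section 6 contains examples.

\section{Singular vectors}

We use three known results.

\smallskip
\textbf{(V1)} \cite{FF,IK} Every submodule of $M(w)$ is a sum of Verma submodules. The multiplicity $[M(w):V(w')]$ is $1$ if $w\preceq w'$ and $0$ otherwise. If $x\notin\Z\om_1+\Z\om_2$, then $\hh(x)$ forms a block by itself. Theorem \ref{main} is trivial for such blocks, so we assume $\xi\in\Z\om_1+\Z\om_2$. On this lattice the blocks correspond to the fibres of the pair of functions
$$\gamma_1(x)=\cos(\pi x/\om_2),\qquad\gamma_2(x)=\cos(\pi x/\om_1).$$
For irrational $\om_1/\om_2$ they are the sets $\{h_{m,n},h_{m,-n}\}$, where $h_{m,-n}=h_{m,n}+mn$. In the rational case, the block of $\hh(x)$ is totally ordered if $p\mid x$ or $q\mid x$. Otherwise it is called \textbf{regular}. The integers belonging to a regular block form pairs
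\begin{equation}\label{pairs}
pq(j\pm\theta_j),\quad j\in\Z,\qquad \theta_{j+2}=\theta_j,\quad|\theta_0|+|\theta_1|<1.
\end{equation}
We call $j$ the \textbf{signed level} and $|j|$ the \textbf{level}. There is one weight of level $0$ and there are two of each positive level. In a regular block, $w\prec w'$ if and only if $w<w'$ and their levels differ.

\smallskip
\textbf{(V2)} In degree $k$, the determinant of the Shapovalov form of $M(w)$ is a nonzero constant times $\prod_{m,n\in\N}(w-h_{m,n})^{\mathsf p(k-mn)}$, where $\mathsf p$ is the partition function \cite{FF}. The singular vector of degree $mn$ in $M(h_{m,n})$ is given by an element $\chi_{m,n}=L_{-1}^{mn}+\cdots$ of $U(\Vir_-)$, whose coefficients are Laurent polynomials in $\om_1/\om_2$. Here $\Vir_-$ is spanned by the $L_n$ with $n<0$. In $M(w)$, the norm of $\chi_{m,n}$ applied to the highest weight vector is $\mathsf n_{m,n}(w-h_{m,n})+O((w-h_{m,n})^2)$, where
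$$\mathsf n_{m,n}=\pm2(\om_1\om_2)^{1-2mn}\prod(i\om_1+j\om_2).$$
The product is over the integer points of $\Omega_0=(-m,m]\times(-n,n]$ other than $(0,0)$ and $(m,n)$. This formula was proposed by Al.~Zamolodchikov and proved by Yanagida \cite{Y}.

\smallskip
\textbf{(V3)} \cite{FF,K} Put $f_{m,n}(w)=\prod_{a\in[m],\,b\in[n]}\big(w-\hh(\xi+a\om_1+b\om_2)\big)$, and let $\dagger$ be the anti-involution $L_n\mapsto L_{-n}$. The Feigin--Fuchs formula for the action of $\chi_{m,n}$ on an intermediate series module gives, in $M(h)\otimes V_{\alpha,\beta}$,
\begin{align*}
\chi_{r,s}u\otimes v_{h+rs-\alpha-w}&\in\pm f_{r,s}(w)u_w+\textstyle\sum_{z<w}U(\Vir_-)u_z&&\text{if }h=h_{r,s},\\
\chi_{m,n}^\dagger u_{w+mn}&=\pm f_{m,n}(h)u_w&&\text{if }w=h_{m,n}.
\end{align*}

As in \cite{CGZ}, the first formula shows that $T(w)\ne0$ exactly when $f_{r,s}(w)=f_{r',s'}(w)=0$.

We will need $f_{m,n}$ in factored form. Let $a\in[r]$, $b\in[s]$, and suppose $\xi+a\om_1+b\om_2=m\om_1+n\om_2$ with $m,n\in\N$. Put $i_\pm=(r-1\mp a)/2$ and $j_\pm=(s-1\mp b)/2$. Factoring differences of squares, we find that $f_{m,n}(h_{r,s})$ is, up to a sign and a power of $\om_1\om_2$, the product of the numbers $i\om_1+j\om_2$ over the two rectangles
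\begin{equation}\label{rect1}
\Omega_+=(i_+,i_++m]\times(j_+,j_++n],\qquad\Omega_-=(i_--m,i_-]\times(j_--n,j_-].
\end{equation}
For $f_{m,n}(h_{r,-s})$ the rectangles are
\begin{equation}\label{rect2}
(i_+,i_++m]\times[-j_-,n-j_-),\qquad[-i_-,m-i_-)\times(j_+,j_++n].
\end{equation}

By (V1), the pairs $(r,s)$ and $(r',s')$ are as follows, up to exchanging the roles of $\om_1$ and $\om_2$. In the irrational case one pair suffices. If the block of $h$ is rational and not regular, one pair suffices, and it has $r\le q$ and $p\mid s$. If $h$ has level $N$ in a regular block, then
\begin{equation}\label{covers}
0<r<q,\quad0<s'<p,\quad s=Np\pm(p-s'),\quad r'=Nq\pm(q-r).
\end{equation}
Here and in the expression $N\pm1$ below, the upper sign is for $\om_2=-q$. We assume $r\le q$ in the rational case from now on. Distinct $(a,b)\in[r]\times[s]$ then give distinct points $\xi+a\om_1+b\om_2$.

On the numbers belonging to $\cB$, the functions $\sin(\pi x/\om_2)$ and $\sin(\pi x/\om_1)$ are constant up to sign. Call these signs $\si_1(x)$ and $\si_2(x)$, taking $1$ if the sine vanishes. A \textbf{class} consists of the points with given $(\si_1,\si_2)$. It is a residue class modulo $2pq$ in the rational case, and a single point otherwise. Since $\gamma_1$ depends only on $a$ and $\gamma_2$ only on $b$, we have $\Gamma=\xi+\om_1A+\om_2B$ with $|A|\le2$.

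We call $\Gamma$ \textbf{balanced} if its nonempty classes all have the same size, again denoted by $N$. If $e\in\{0,1,2\}$ of the two signs are nonconstant on such a $\Gamma$, its points can be written
\begin{equation}\label{box}
x=y+\textstyle\sum\mu_i\si_i\qquad(e\text{ terms},\ \mu_i\ne0),
\end{equation}
where the signs are arbitrary and $y$ takes $N$ values. In the rational case these values form a progression with difference $2pq$, and we normalize the signs so that $0<\mu_i<pq$. If moreover $e=2$, then adding the congruences for opposite classes shows that $pq\mid y$, and $x$ has signed level $y/pq+(\si_1+\si_2)/2$.

\begin{lem}\label{dich}
If $\Gamma\subseteq\Gamma'$, then $\Gamma$ is balanced. If neither set contains the other, then $\cB$ is regular, \eqref{covers} holds, $\si_1$ is constant on $\Gamma$, and $\si_2$ is constant on $\Gamma'$. In this case there is $j_0\in\Z$ with the following properties.
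\begin{enumerate}[(i)]
\item The set $\Gamma_0=\Gamma\cap\Gamma'$ lies in one class and has one point at each signed level in $j_0+[N]$.
\item Each of $\Gamma\setminus\Gamma_0$ and $\Gamma'\setminus\Gamma_0$ is a single further class, with one point at each signed level in $j_0+[N\pm1]$.
\end{enumerate}
\end{lem}
\begin{proof}
The first claim is clear in the irrational case and when $p\mid s$. Under \eqref{covers} we have
\begin{align*}
[s]&=([s']+p[N])\sqcup([p-s']+p[N\pm1]),\\
[r']&=([r]+q[N])\sqcup([q-r]+q[N\pm1]).
\end{align*}
Hence $\Gamma=\Gamma_0\sqcup\Gamma_1$ and $\Gamma'=\Gamma_0\sqcup\Gamma_1'$, where
\begin{gather*}
\Gamma_0=\xi+pA_0+qB_0+pq[N],\\
\Gamma_1=\xi+pA_0+qB_1+pq[N\pm1],\qquad\Gamma_1'=\xi+pA_1+qB_0+pq[N\pm1],
\end{gather*}
for some $A_0\subseteq[r]$, $A_1\subseteq[q-r]$, $B_0\subseteq[s']$ and $B_1\subseteq[p-s']$. The set $[r]\sqcup(q+[q-r])$ represents each residue of one parity modulo $2q$ once. So $|A_0|+|A_1|\le2$, with equality only if the numbers of $\cB$ are not divisible by $q$. The same holds for $B_0$, $B_1$ and $p$. The three sets $\Gamma_0,\Gamma_1,\Gamma_1'$ lie in different classes.

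If $\Gamma\subseteq\Gamma'$, then $\Gamma=\Gamma_0$ is balanced. If $\Gamma_1$ and $\Gamma_1'$ are both nonempty, then $A_0,A_1,B_0,B_1$ are singletons and $\cB$ is regular. Extend $\Gamma_0$ to the infinite progression $\xi+pA_0+qB_0+pq(N-1+2\Z)$. Corresponding points of $\Gamma_1$ and $\Gamma_1'$ lie between the same two consecutive terms of it. Each pair \eqref{pairs} takes both values of $\si_1$ and both values of $\si_2$, and (i) and (ii) follow.
\end{proof}

\section{Deformation}

Let $\cO=\C[[\la]]$, $R=\C[[\la,\delta]]$ and $S=R[[\ep]]$, and let $K$ be the fraction field of $S$. Replace $\om_1$ by $\om_1+\delta$ and $\xi$ by $\xi+\la$, and mark the resulting quantities by a tilde. Thus $x=\xi+a\om_1+b\om_2$ becomes $\tilde x=x+\la+a\delta$. Let $\tilde M(w)$ be the Verma module over $S$ of weight $w+\ep$.

Fix $w_0\in h-\alpha+\Z$ below all roots of $f_{r,s}f_{r',s'}$ in this coset. For $\zeta\in R$ with constant term in $h+\Z$, tensor the Verma module of weight $\zeta$ with the deformed intermediate series module, deforming $\alpha$ so that $u_w$ has weight $w+\ep$. Let $P(\zeta)$ be the quotient by the submodule generated by the $u_w$ with $w<w_0$. It is free over $S\otimes U(\Vir_-)$ on the $u_w$ with $w\ge w_0$.

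The Shapovalov form of $\tilde M(w)_K$ is nondegenerate. So there is a unique homomorphism $\Psi_w\colon P(\zeta)\to\tilde M(w)_K$ that takes $u_w$ to the highest weight vector $\mathbf 1$. For $Q\in U(\Vir_-)$, the pairing $\langle\Psi_w(v),Q\mathbf 1\rangle$ is the coefficient of $u_w$ in $Q^\dagger v$.

\begin{lem}\label{glue}
The maps $\Psi_w$ identify $P(\zeta)$ with the set of all $(v_w)\in\bigoplus_{w\ge w_0}\tilde M(w)_K$ satisfying the following conditions. The only poles of $v_w$ are simple poles along the primes $\ell=w+\ep-\tilde h_{m,n}$, where $m,n\in\N$ and $h_{m,n}=w$. Along each such prime,
\begin{equation}\label{res}
\ell v_w\equiv\pm\frac{\tilde f_{m,n}(\zeta)}{\tilde{\mathsf n}_{m,n}}\,\chi_{m,n}(v_{w+mn}),
\end{equation}
where $\chi_{m,n}$ denotes the embedding $\tilde M(w+mn)\to\tilde M(w)$ modulo $\ell$, and the sign is independent of $(v_w)$.
\end{lem}
\begin{proof}
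By (V2), poles of $\Psi_w$ occur only along these primes. Over the residue field of $\ell$, the module $\tilde M(w+mn)$ is simple. The dimensions of its weight spaces are the orders of vanishing of the Shapovalov determinants of $\tilde M(w)$. It is therefore the radical of the form, and the inverse form has a simple pole.

Thus $\ell\Psi_w$ reduces to a homomorphism into this radical, which must be $\kappa\chi_{m,n}\Psi_{w+mn}$ for a scalar $\kappa$. Write $\ell\Psi_w(u_{w+mn})=\kappa\chi_{m,n}\mathbf 1+\ell v$ and pair with $\chi_{m,n}\mathbf 1$. By (V2) and (V3) we get $\kappa\tilde{\mathsf n}_{m,n}\equiv\pm\tilde f_{m,n}(\zeta)$.

The map $(\Psi_w)$ is triangular, hence injective. If a tuple satisfies the conditions, its last nonzero component has no poles and so lies in $\tilde M(w)$. We subtract the image of an element of $S\otimes U(\Vir_-)u_w$ and use induction.
\end{proof}

The deformed functions $\gamma_1,\gamma_2$ are even in $x$, so they define elements of $S$ at each weight $w+\ep$. They take equal values at $\tilde h_{m,n}$ and $\tilde h_{m,-n}$. By Lemma \ref{glue}, \emph{componentwise multiplication by $\gamma_1$ and $\gamma_2$ preserves $P(\zeta)$}.

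The singular vector $\chi_{r,s}$ gives a map $P(\tilde h_{r,-s})\to P(\tilde h_{r,s})$. By (V3), it multiplies the $w$-th component by $\pm\tilde f_{r,s}(w+\ep)$. Let $X$ be its cokernel modulo $\delta$, and define $X'$ in the same way from $(r',s')$. Both are quotients of $P(\tilde h_{r,s})/\delta$. The module $T/T_{<w_0}$ is their largest common quotient on which $\la$ and $\ep$ vanish.

For $x\in\Gamma$ of weight $w$, put $\ep_x=\tilde\hh(\tilde x)-w\in R$. Then $\tilde f_{r,s}(w+\ep)$ is a unit times $\prod_{\hh(x)=w}(\ep-\ep_x)$, and
\begin{equation}\label{eps}
\ep_x\equiv-\la(2x+\la)/4\om_1\om_2\pmod\delta .
\end{equation}
The generators $u_w$ filter $X$, with layers $\tilde M(w)/(\delta,\tilde f_{r,s}(w+\ep))$. Setting $\delta=0$ and $\ep=\ep_x$ in $\Psi_w$ gives a homomorphism $\Psi_x$ from $X$ to a Verma module over $\C((\la))$. The one or two maps $\Psi_x$ with $\hh(x)=w$ embed the layer at $w$.

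We isolate one composition factor at a time. Fix $w'\in\cB$. The degree zero part of $S\otimes U(\Vir)$ acts on the weight $w'+\ep$ subspace of $\bigoplus_{w\ge w_0}\tilde M(w)$ through a finite $S$-algebra. As $S$ is complete, this algebra has a primitive idempotent $\mathsf e$ belonging to its one-dimensional module $V(w')_{w'}$. Let $\Lambda_{w'}$ be the exact functor that applies $\mathsf e$ to this weight space. It is defined on all the modules above, and $\dim\Lambda_{w'}T(w)=[T(w):V(w')]$.

The $S$-module $\Lambda_{w'}\tilde M(w)$ is free of rank one if $w\preceq w'$, and is zero otherwise. In the first case its reduction modulo the maximal ideal is spanned by the singular vector of weight $w'$. In particular, $\chi_{m,n}$ in \eqref{res} induces an isomorphism on $\Lambda_{w'}$ when $w+mn\preceq w'$. After choosing bases, the maps $\Psi_x$ give an embedding
$$\Lambda_{w'}X\subseteq\C((\la))^U,\qquad U=\{x\in\Gamma\mid\hh(x)\preceq w'\}.$$

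Let $E_d$ be the space of functions on $U$ given by polynomials of degree at most $d$ in $x,\si_1,\si_2$, and put $Z=\sum_d\la^d\cO E_d$. This is the $\cO$-algebra generated by $\la x$, $\la\si_1$ and $\la\si_2$. By \eqref{eps} and the addition formula for the cosine, it is also generated by the actions of $\ep,\gamma_1,\gamma_2$. Hence $\Lambda_{w'}X$ is a $Z$-module. The next lemma is the main step.

\begin{lem}\label{cyc}
Suppose that $U\ne\emptyset$ and that one of the following holds.
\begin{enumerate}[(i)]
\item $U=\Gamma$ and $\Gamma$ is balanced.
\item Neither of $\Gamma,\Gamma'$ contains the other, and the two classes of $\Gamma$ have equally many points in $U$ if $\om_2=-q$, or in $\Gamma\setminus U$ if $\om_2=q$.
\end{enumerate}
Then $\Lambda_{w'}X=Z\rho$ for some $\rho$. In case (i), the coordinate $\rho_x$ has a pole of order exactly $d(x)$ at $\la=0$.
\end{lem}
\begin{proof}
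Let $z$ be the largest weight in $\hh(U)$. Choose $\rho\in\Lambda_{w'}P(\tilde h_{r,s})$ with $\rho_z=1$ and $\rho_w=0$ for $w>z$. For now we keep $\delta$, and let $\rho_x$ be the value of $\rho_{\hh(x)}$ at $\ep=\ep_x$.

\emph{Step 1: the poles.} At $\ep=\ep_x$, the element $\ell$ of Lemma \ref{glue} becomes a unit times $\tilde x^2-(m\tilde\om_1+n\om_2)^2$. So $\rho_x$ has at most simple poles, along the primes
$$\fq=(\tilde x-m\tilde\om_1-n\om_2),\qquad mn>0,\quad x=m\om_1+n\om_2.$$
Modulo $\fq$ the ratio $\tilde\om_1/\om_2$ is not constant. Hence $\ell$ is the only possible pole of $\rho_w$ or $\rho_{w+mn}$ containing this locus, where $w=\hh(x)$, and \eqref{res} can be restricted to it.

Apply \eqref{res} to the image of the generator $u_{w+mn}$ of $P(\tilde h_{r,-s})$. It shows that the coefficient in \eqref{res} vanishes modulo $\fq$ unless $\tilde h_{m,-n}$ is a root of $\tilde f_{r,s}$ modulo $\fq$. This means that $a-2m\in[r]$ or $b-2n\in[s]$. For $\rho_x$ to have a pole we also need $h_{m,-n}\preceq w'$. Let $d_U(x)$ be the number of pairs $(m,n)$ satisfying all these conditions, and let $D_x$ be the product of the corresponding linear forms. Then $\eta_x=D_x\rho_x\in R$. In case (i), $d_U=d$.

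\emph{Step 2: a graph.} Join two distinct points $x,x'\in U$ if they have the same $a$ and $x+x'\in2\om_1\Z$, or the same $b$ and $x+x'\in2\om_2\Z$. In case (i) the neighbours of $x$ are the other point with the same $b$, if there is one, and the points with the same $a$ and opposite $\si_2$. If $\si_2$ is constant, all other points with the same $a$ are neighbours instead. So the graph is connected and each vertex has $N-1+e$ neighbours. In case (ii) it is the complete bipartite graph on the two classes.

We claim that every $\eta_x$ is a unit. This holds when $\hh(x)=z$, so it suffices to compare the two ends of an edge.

Consider first an edge with $a$ fixed. After exchanging its ends and changing the sign of $\xi+\la$ if necessary, we have $x=m\om_1+n\om_2$ and $x'=m\om_1-n\om_2$, where $m\ge0$ and $n=(b-b')/2>0$. Note that $j_-\ge n$. We work in $R/\fq=\C[[\delta]]$, with $\fq$ given by the formula of Step 1. For a region $\Omega$, let $\|\Omega\|$ count its integer points $(i,j)$ with $i\om_1+j\om_2=0$. Then
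\begin{equation}\label{ord}
\ord\eta_x=\ord\eta_{x'}+d_U(x)-d_U(x')+\|\Omega_+\|+\|\Omega_-\|-\|\Omega_0\|.
\end{equation}
For $m>0$ this follows from \eqref{res}, \eqref{rect1} and (V2). Indeed, one factor of $\ell$ cancels a factor of $D_x$, and the other becomes $2(m\tilde\om_1+n\om_2)$. These account for the two points of $\Omega_0$ omitted from $\mathsf n_{m,n}$. All remaining factors of $D_x$ and $D_{x'}$ have order one. For $m=0$ the rectangles are empty and $\rho_x\equiv\rho_{x'}$ modulo $\fq$, so \eqref{ord} holds again.

Write the pairs in \eqref{degree} as $(m+i,n+j)$ for $x$, and as $(m+i,-n+j)$ for $x'$. Then $d(x)$ and $d(x')$ are the values of $\|\cdot\|$ on the regions with indicator functions
\begin{align*}
x:\quad&1_{i>-m,\,j>-n}-1_{i>i_--m,\,j>j_--n}+1_{i<-m,\,j<-n}-1_{i<-i_+-m,\,j<-j_+-n},\\
x':\quad&1_{i>-m,\,j>n}-1_{i>i_--m,\,j>j_-}+1_{i<-m,\,j<n}-1_{i<-i_+-m,\,j<-j_+}.
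\end{align*}
Subtracting, and using $\|-\Omega\|=\|\Omega\|$, we obtain
\begin{multline}\label{count}
d(x)-d(x')+\|\Omega_+\|+\|\Omega_-\|-\|\Omega_0\|\\
=\|(i_+,\infty)\times(j_+,j_++n]\|-\|(i_-,\infty)\times(j_--n,j_-]\|.
\end{multline}
Both regions on the right lie in the positive quadrant, so they contribute nothing unless $\om_2=-q$. In that case $i_\pm<q$, and the right side equals
$$\left\lfloor\frac{j_++n}p\right\rfloor+\left\lfloor\frac{j_--n}p\right\rfloor-\left\lfloor\frac{j_+}p\right\rfloor-\left\lfloor\frac{j_-}p\right\rfloor.$$
This is the size of the class of $x'$ in $\Gamma$ minus the size of the class of $x$.

For an edge with $b$ fixed, exchange the two coordinates. The first coordinate of each region on the right of \eqref{count} then lies in $(0,r)$. As $r\le q$ in the rational case, the right side vanishes.

In case (i) it follows that $\ord\eta_x=\ord\eta_{x'}$. In case (ii), $d(x)-d_U(x)$ is the number of points of $\Gamma\setminus U$ in the class opposite to $x$, and the hypothesis gives the same conclusion. This proves the claim. Setting $\delta=0$, we see that $\rho_x$ has a pole of order exactly $d_U(x)$.

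\emph{Step 3: determinants.} Let $t$ be the number of weights in $\hh(U)$ with $\nu=2$. For each of them $\ep_x-\ep_{-x}$ has order one in $\la$. The filtration of $X$ therefore shows that the determinant of the lattice $\Lambda_{w'}X$ has order $t$. The determinant of its sublattice $Z\rho$ has order
$$\sum_dd\dim(E_d/E_{d-1})-\sum_{x\in U}d_U(x).$$
The first sum is the number of edges. In case (i) both are $|\Gamma|(N-1+e)/2$, by \eqref{box}. In case (ii) the class sizes $n,n'$ in $U$ differ by at most one, $\dim E_d=\min(2d+1,n+n')$, and both numbers are $nn'$.

Finally, group the edges by the prime $\fq$ and the set of points that become $\pm m\tilde\om_1\pm n\om_2$ modulo $\fq$. Such a group is either one edge or a square. One edge contributes $1$ to $\sum d_U$ if $mn\ne0$, and $1$ to $t$ if $mn=0$. A square contributes $2$ to each. Every pair $\{x,-x\}$ counted by $t$ arises once, from $\fq$ generated by the sum of the two deformed points. So there are $\sum d_U+t$ edges, and the two lattices are equal.
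\end{proof}

\section{Maximal rank}

In this section $\Gamma$ is balanced and $E_d$ consists of functions on $\Gamma$. By \eqref{box},
$$\cH=\bigoplus_dE_d/E_{d-1}=\C[y,s_1,\dots,s_e]/(y^N,s_i^2),\qquad x=y+\textstyle\sum s_i,$$
where $s_i$ is the class of $\mu_i\si_i$. For $U\subseteq\Gamma$, let $\cH_U$ be the ideal spanned by the leading terms of the functions supported on $U$. It has dimension $|U|$.

We order points by their weights. For lower sets $U'\subseteq U$ with respect to $\preceq$, and $I=U\setminus U'$, put $\cH_I=\cH_U/\cH_{U'}$ and $Q_I=\cH_I/x\cH_I$.

\begin{lem}\label{rank}
The map $x\colon\cH_{I,d-1}\to\cH_{I,d}$ has maximal rank for every $d$, with one possible exception. In the exception $e=2$, the set $I$ consists of two points with different weights of the same level, and both adjacent levels are contained in $\hh(\Gamma)$.
\end{lem}
\begin{proof}
If $e=0$, all subquotients of $\cH$ are cyclic over $\C[x]$. In the irrational case $N=1$. Then $\cH_I$ is cyclic, or it is $\C[s_1,s_2]/(s_1^2,s_2^2)$, and the claim is clear.

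The algebra $\cH$ satisfies Poincar\'e duality, and $\cH_U^\perp=\cH_{\Gamma\setminus U}$. Changing the sign of $\om_2$ keeps $\Gamma$ and reverses the order, so it replaces $\cH_I$ by its dual. We may thus assume $\om_2=-q$. We also divide $x$ by $pq$.

A polynomial in $x$ and the signs is the same as a family of polynomials $\phi_\si(x)$, one for each class. It has degree at most $d$ exactly when three conditions hold: each $\phi_\si$ has degree at most $d$; their coefficients of $x^d$ agree; and, if $e=2$, the sum $\sum\si_1\si_2\phi_\si$ has degree at most $d-2$.

Call a finite set $J$ of points \textbf{even of order $n$} if it has $n$ points in each class and, when $e=2$, satisfies $\sum_J\si_1\si_2x=0$. Here $J$ may contain auxiliary points $(x,\si)$ outside $\Gamma$. Let $\pi^J_\si$ be the monic polynomial whose roots are the points of $J$ in class $\si$. The description above gives the following fact for such $J$:
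\begin{equation}\label{even}
\deg\phi\le d\text{ and }\phi|_J=0\iff\phi=\pi^J\psi\text{ with }\deg\psi\le d-n.
\end{equation}

\emph{The case $e=1$.} List $\Gamma$ in increasing order of $x$. The sign alternates, and lower sets are intervals. Number the points $x_0,x_1,\dots$ so that every tail is an interval and $U,U'$ are tails. Then $J=\{x_0,\dots,x_{2n-1}\}$ is even. By \eqref{even}, the points $x_{2n}$ and $x_{2n+1}$ contribute to $\cH$ in degrees $n$ and $n+1$, and their joint subquotient has basis $\pi^J,x\pi^J$.

If $\dim\cH_{I,d}=2$, the claim holds because $x$ is then injective on $\cH_{d-1}$. If $\dim\cH_{I,d-1}=2$, it holds because then $x\cH_{d-1}=\cH_d$. If both dimensions are one, then $I=\{x_{2d-2},x_{2d-1}\}$, and the basis just found proves the claim.

\emph{The case $e=2$.} Write points as $(y,\si_1,\si_2)$, and call the four points with given $y$ a \emph{period}. After a change of sign, $y$ runs over the integers $y_1,y_1-2,\dots,-Y$, where $y_1\ge|Y|$. The weights in the periods $y>Y$ have $\nu=1$; let $D$ be the number of these periods. The other weights have $\nu=2$, and they occur only if $Y\ge0$. For each weight $z$ we choose a function $b_z$ that is nonzero at $z$ and supported on weights $\preceq z$.

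If $\nu(z)=1$ and $z$ lies in the period $y_1-2j$, take
$$b_z=\prod_{k<j}(y-y_1+2k)\prod_{\si_i(z)=-1}\mu_i(\si_i-1).$$
Its class is the monomial $y^j\prod_{\si_i(z)=-1}s_i$. If $\nu(z)=2$ and $z$ has level $l$, take $b_z=\pi^J$, where $J$ consists of the points not $\preceq z$. When $l=0$, add to $J$ an auxiliary pair $\pm x_*$ in the classes of $z$. This set is even of order $D+Y+1-l$.

One correction is needed when $Y\ge0$. The function for $(Y+2,-,-)$ does not vanish at $(-Y,-,-)$. We subtract a combination of $b$ and $xb$, where $b=b_{(Y,+,+)}$ has class $y^D$, so that it vanishes at both points $\pm(Y,+,+)$.

The functions $x^kb_z$ with $k<\nu(z)$ form a triangular basis, and their degrees have the same distribution as those of $\cH$. So their classes form a basis of $\cH$ compatible with all lower sets. Thus $Q_I$ has one generator $b_z$ for each $z\in\hh(I)$, and one relation, obtained by expanding $x^{\nu(z)}b_z$. In each degree $d$ the relations form the columns of a matrix whose rows correspond to the generators. We must show that the submatrix selected by $I$ has maximal rank. For $d\ge3$ the full matrix is surjective, because $\cH/x\cH$ is a quotient of $\C[s_1,s_2]/(s_1^2,s_2^2)$. There are three ranges of $d$.

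(1) \emph{Either $d\le D$ or $Y<0$.} The matrix is
$$\begin{array}{c|cccc}
&y^{d-1}&y^{d-2}s_1&y^{d-2}s_2&y^{d-3}s_1s_2\\\hline
y^{d-2}s_1s_2&0&1&1&1\\
y^{d-1}s_1&1&1&0&0\\
y^{d-1}s_2&1&0&1&0\\
y^d&1&0&0&0
\end{array}$$
where exponents of $y$ that are negative or at least $N$ are omitted. The first row and first column have the same level. Levels decrease down the rows and increase along the columns, and the two middle rows share a level, as do the two middle columns.

Since $I$ is convex, it selects either an upper left corner, up to interchanging the middle rows or the middle columns, or a single row or column of ones. The corner minors of sizes $2,3,4$ are $-1,-2,\pm1$. So only the $1\times1$ corner fails, and this is the stated exception.

(2) \emph{$d=D+1$ and $Y\ge0$.} The rows are $(Y+2,-,-)$ followed by the weights of level $Y$. The columns are $y^{D-1}s_1$, $y^{D-1}s_2$ and $y^{D-2}s_1s_2$, when present. Again $I$ selects an upper left corner. The first two entries of the first row are $1$, and a $3\times3$ matrix occurs only for $d\ge3$. It remains to check the $2\times2$ corners.

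For $Y\ge1$, the two weights of level $Y$ have the generators $b\cdot(y-Y\si_i)$, $i=1,2$. For $Y=0$ these functions vanish, and there is only one such weight. In both cases it suffices to show that
$$xy^{D-1}s_1,\quad xy^{D-1}s_2,\quad xy^D,\quad y^D(y-Ys_i/\mu_i)$$
span $\cH_{D+1}$. Their determinant with respect to the monomials $y^{D-1}s_1s_2$, $y^Ds_1$, $y^Ds_2$, $y^{D+1}$ is $\pm(2+Y/\mu_i)$, which is nonzero.

(3) \emph{$d\ge D+2$ and $Y\ge0$.} A nonempty matrix has as rows the weights of some level $l-1$, and as columns those of level $l+1$, where $1\le l\le Y$. A $2\times2$ matrix occurs only for $d\ge3$. So it suffices to show that every entry is nonzero. Equivalently, $Q_{I,d}=0$ when $I$ is the interval from a row $z$ to a column $z'$.

Suppose $\nu(z')=2$. By \eqref{even}, we need $E_2=E_1+xE_1$ on $I$. The set $I$ is even of order $2$. So it is enough that the coefficient $\frac14\sum\si_1\si_2\pi^I_\si(0)$ of $\si_1\si_2$ in $\pi^I$ is nonzero. By \eqref{pairs}, the two classes of level $l$ give $\pi_\si^I(0)=\theta_l^2-l^2<0$. The other two classes have the opposite value of $\si_1\si_2$. They give a common value that is either positive or equal to $(1\pm\theta_{l+1})^2-l^2$. Since $|\theta_l|+|\theta_{l+1}|<1$, the two values differ, as required.

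The remaining column is $x'=(Y+2,-,-)$. Let $J$ consist of the points not $\preceq x'$. Adjoin to $J$ the three points of the auxiliary period $-Y-2$ other than $-x'$. The resulting set $J^*$ is even. By \eqref{even}, multiplication by $y+Y+2$ identifies the polynomials vanishing on $J$ with the products $\pi^{J^*}\psi$ such that $\psi(-x')=0$. Let $F_k$ be the space of such $\psi$ of degree at most $k$. We need $F_2=F_1+xF_1$ on $I$. By the previous paragraph, an element of $F_2$ agrees on $I\cup\{-x'\}$ with an element of
$$E_1+xE_1=F_1+xF_1+\C,$$
where $E_1$ is now read as a space of polynomials. Evaluation at $-x'$ shows that the constant is zero.
\end{proof}

\section{Composition factors}

\noindent\textbf{Proof of Theorem \ref{main}(a).} By Lemma \ref{dich}, $\Gamma$ is balanced. Choose $w''\in\cB$ above $w'$ and all of $\Phi$. By Lemma \ref{cyc}, division by $\rho$ identifies $\Lambda_{w''}X$ with $Z$, and it preserves supports.

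Let $\chi\in U(\Vir_-)$ give the singular vector of weight $w''$ in $M(w')$. Applying $\chi$ and then the idempotent for $w''$ defines a map $\Lambda_{w'}X\to\Lambda_{w''}X$. It takes singular vectors to singular vectors, so it is an isomorphism on each layer $z\preceq w'$ of $X$. By triangularity, it identifies $\Lambda_{w'}X$ with the elements of $Z$ supported on $U=\{x\in\Gamma\mid\hh(x)\preceq w'\}$.

Since $\Gamma\subseteq\Gamma'$, every $\Psi_x$ with $x\in\Gamma$ factors through $X'$. The second singular vector therefore imposes no further relation. Reducing modulo $\la$ and $\ep$, and using \eqref{eps}, we obtain
\begin{equation}\label{model}
\Lambda_{w'}(T/T_{<w})\cong Q_I,\qquad I=\{x\in\Gamma\mid w\le\hh(x)\preceq w'\}.
\end{equation}

The layer of $Z$ at a weight $z$ is the completion of a graded module, and it is cyclic over $\cO[\ep]$. A generator has coordinates $\rho_x^{-1}$, $\hh(x)=z$, of orders $d(x)$. Hence these orders agree, and the corresponding layer of $\cH$ has a basis $x^kb_z$, $k<\nu(z)$, with $\deg b_z=d(z)$. Consequently
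$$\dim\cH_{I,d}-\dim\cH_{I,d-1}=\#\{z\in\hh(I)\mid d(z)=d\}-\#\{z\in\hh(I)\mid d(z)+\nu(z)=d\}.$$

Let $I'$ be $I$ without the points of weight $w$. Neither $I$ nor $I'$ is exceptional in Lemma \ref{rank}. Otherwise $w'$ would lie above both weights of that level, and the set would also contain a weight of the next level.

The space $\Lambda_{w'}T(w)$ is the kernel of $Q_I\to Q_{I'}$. It is spanned by $b_w$, in degree $d(w)$. If $k$ and $k'$ denote the left and right sides of \eqref{rule}, Lemma \ref{rank} gives
$$[T(w):V(w')]=\max(0,k'+1-k)-\max(0,k'-k).$$
This vanishes exactly when $k>k'$. The assertions now follow from (V1).\qed

\medskip
\noindent\textbf{Proof of Theorem \ref{main}(b).} We use Lemma \ref{dich}, and choose the sign of $\xi$ so that $j_0\ge0$. Put $l=N-j_0$ if $\om_2=-q$, and $l=N-j_0-1$ if $\om_2=q$. The signed levels of $\Gamma$ and of $\Gamma'$ form an interval with lower end $-l$. Outside $\Gamma_0$, the two sets take different members of each pair \eqref{pairs}. Hence $\Phi$ consists of all weights of level at most $l$, together with $\hh(\Gamma_0)$. If $\om_2=-q$ and $l\ge0$, the exceptional weight in the statement is the largest weight of level $l$. Otherwise there is no exceptional weight.

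\emph{Step 1: if $w\prec w'$ and $w'\in\Phi$, then $M(w')$ maps to zero in $T(w)$.} Take $U$ as in Section 3. If $\om_2=-q$, the signed levels of $U$ form an interval of even length. If $\om_2=q$, the same holds for $\Gamma\setminus U$. So Lemma \ref{cyc}(ii) applies, and $\Lambda_{w'}X$ is cyclic over $Z$.

Since $\si_2$ is constant on $\Gamma'$, the operator $\gamma_2$ acts on $\Lambda_{w'}X'$ as an element of $\cO$. Since $\si_1$ is constant on $\Gamma$, it follows that $\Lambda_{w'}(T/T_{<w_0})$ is a quotient of $Z/(\la,\la x,\la\si_2)=\C$. Thus $V(w')$ occurs at most once. It occurs in $T(w')$, so it does not occur in $T(w)$.

\emph{Step 2: if $w$ is the exceptional weight, then $T(w)$ is simple.} Let $w'=w+mn$ cover $w=h_{m,n}$. The pair $(m,n)$ is unique, because $\cB$ is regular. By Step 1 we may assume $w'\notin\Phi$. Then $w'$ lies in neither $\hh(\Gamma)$ nor $\hh(\Gamma')$.

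The weight $w$ is represented by $x\in\Gamma$ and by $-x\in\Gamma'$. Exchanging the two pairs if necessary, we may assume that $x$ has signed level $-l$. It is then the least of the $N+1$ points in its class, so $j_-\ge Np$. Apply \eqref{covers} to $w$. There are two possibilities:
\begin{itemize}
\item $x=mp-nq$ with $m<q$ and $n<(l+1)p$;
\item $-x=mp-nq$ with $n<p$ and $m<(l+1)q$.
\end{itemize}
In the second case we change the sign of $\xi$, which gives $j_+\ge Np$ instead.

A point $k(q,p)$ in either rectangle \eqref{rect2} has $k\ge1$. The first rectangle requires $kp<n-j_-$. The second requires $kq<m$ and $kp>j_+$. As $l\le N$, these conditions fail in both cases. Hence $f_{m,n}(h_{r,-s})\ne0$.

Let $v$ be the projection of $u_{w'}$ to $\Lambda_{w'}P(\tilde h_{r,-s})$. By \eqref{res}, its $w$-th coordinate is a unit divided by $\ell$, and $\ell\equiv\ep$ modulo $\delta$. After factoring out the layers below $w$, the map $\Psi_{-x}$ identifies $\Lambda_{w'}X'$ with $\cO$. The image of $v$ there is a unit times
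$$\tilde f_{r,s}(w+\ep_{-x})/\ep_{-x}\pmod\delta.$$
By \eqref{eps}, both numerator and denominator have order one in $\la$. So the image is a unit, and $\Lambda_{w'}(T/T_{<w})=0$. This holds for both covers $w'$, so $T(w)=V(w)$.

\emph{Step 3: nothing else vanishes.} Let $w$ be non-exceptional, and let $w'\succ w$ be such that no $z\in\Phi$ satisfies $w\prec z\preceq w'$. From the description of $\Phi$, either $w\in\hh(\Gamma_0)$, or $\om_2=-q$ and $w$ is the smaller weight of level $l\ge1$. In the latter case level $l-1$ lies in $\hh(\Gamma_0)$. So in both cases some $x\in\Gamma_0$ has $\hh(x)\preceq w'$.

The map $\Psi_x$ factors through both $X$ and $X'$. Applying $\Lambda_{w'}$ to its image gives a nonzero finitely generated $\cO$-module. By Nakayama's lemma, $V(w')$ occurs in some layer $T(z)$. By Step 1, $z$ is maximal among the elements of $\Phi$ below $w'$. The only possible such maximal element other than $w$ is the exceptional weight, which Step 2 excludes. Hence $V(w')$ occurs in $T(w)$.\qed

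\medskip
\noindent\textbf{Proof of Theorem \ref{cons}.} By \cite[Theorem 1]{CGZ}, $W=T_{<w_0}$.

(a) In case (a) of Theorem \ref{main}, formula \eqref{model} shows that $[T/W:V(w')]$ is the minimal number of generators of the $\C[x]$-module $\cH_U$. This is a submodule of $\cH$, which has at most four generators, so it also has at most four. In case (b) the multiplicities are at most one. Finitely many Verma modules in one block share a composition factor, which gives the second bound. Example \ref{four} attains both bounds.

(b) Here $N=0$ in \eqref{covers}, so $\Gamma_0=\emptyset$. A block contributes only in case (b) of Theorem \ref{main}, with $j_0=0$. Its only nonzero layer is then $V(w)$ with $w$ of level $0$, which is a minimal model. The operators $\gamma_1,\gamma_2$ separate the blocks, so $T/W$ is the direct sum of its layers.

The vanishing of $f_{r,s}(w)$ is symmetric in $w$ and $1-\beta$, and so is that of $f_{r',s'}(w)$. Hence $V(1-\beta)$ is also a minimal model whenever a layer is nonzero. For three minimal models, the simultaneous vanishing of these two polynomials is the condition that the fusion rule be nonzero \cite{W}.\qed

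\begin{rem}\label{prime}
The simple module $V'_{0,0}=V_{0,0}/\C v_0$ is isomorphic to the submodule $\sum_{n\ne0}\C v_n$ of $V_{0,1}$. For $w<h$, the layer of $V(h)\otimes V'_{0,0}$ at $w$ is therefore that of $V(h)\otimes V_{0,1}$. For $w>h$ it is that of $V(h)\otimes V_{0,0}$, since then $T_{<w}\supseteq V(h)\otimes v_0$. The layer at $h$ is zero. So Theorem \ref{main} covers every simple intermediate series module.
\end{rem}

\section{Examples}

\begin{exa}
(I) Let $\om_1/\om_2$ be irrational. If $w=h_{m,n}$ with $m,n\in\N$, and both $w$ and $w+mn$ are simple roots of $f_{r,s}$, then $T(w)=V(w)$. Every other nonzero layer is a Verma module.

(II) Let $c=1$, $h\in\frac14\{0,1,4,9,\dots\}$ and $\xi\in\Z$. Then $e=0$, and $\Phi$ consists of consecutive weights of a totally ordered block. The last nonzero layer is a Verma module, and all the others are simple.
\end{exa}

\begin{exa}\label{four}
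Let $(\om_1,\om_2)=(2,-3)$, so that $c=0$ and $\hh(x)=(x^2-1)/24$. Take $h=h_{2,6}=65/8$, $\alpha=1/8$ and $\beta=-299/24$. Then $\xi=18$ and $\nu=1$, and \eqref{degree} gives
$$\begin{array}{c|cccccccccccc}
w&0&1&2&5&7&12&15&22&26&35&40&51\\\hline
d(w)&4&3&3&2&3&2&2&1&2&1&1&0
\end{array}$$
The layers at $5,22,35,51$ are Verma modules, so $V(51)$ has multiplicity four. The layers at $0,7,26$ are simple. The others are
\begin{gather*}
T(2)=M(2)/M(5),\quad T(15)=M(15)/M(22),\quad T(40)=M(40)/M(51),\\
T(1)=M(1)/(M(22)+M(26)),\quad T(12)=M(12)/(M(51)+M(57)).
\end{gather*}
In particular, a layer need be neither simple nor a Verma module.
\end{exa}

\begin{exa}
Keep $c=0$, and take $h=2$, $\alpha=0$ and $\beta=-1$. The pairs are $(1,3)$ and $(5,1)$, and $\xi=7$. For the block of $0$ we find $\Gamma=\{1,7,13\}$ and $\Gamma'=\{-1,7,11\}$, so $\Phi=\{0,2\}$. By Theorem \ref{main}(b), $T(0)=V(0)$ and $T(2)=M(2)$. Here $0$ is the exceptional weight.
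\end{exa}

\begin{rem}
Example 12(II) of \cite{CGZ} reports a Verma quotient for the minimal model with $c=-22/5$ and $h=0$, which would contradict Theorem \ref{cons}(b). Two coefficients of the singular vector are interchanged there; it should be $5d_{-2}^2+3d_{-4}$. With this correction the module is reducible for $\beta=6/5$ and $\alpha\in\frac15+\Z$, and the quotient is $V(-1/5)$.
\end{rem}

Theorem \ref{main} identifies every layer, but it does not describe the extensions between layers in the same block. The full lattice of submodules of $T$ remains to be determined.

\end{document}
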